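\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\pb}{\bar p}

\begin{document}

\title[Joint growth rates and the Stern--Brocot spectrum]{The joint spectrum of two Diophantine growth rates and the concavity of the Stern--Brocot spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesseb\"ohmer and Stratmann found the Hausdorff dimension of the set of continued fractions with prescribed arithmetic mean and prescribed L\'evy constant, for pairs of values on one curve. We describe this dimension for all pairs. It is continuous on an explicit infinite polygon, vanishes exactly on the boundary, and is real-analytic in the interior except along one curve. There it has a phase transition of continuously varying order, which we compute. We also prove that the multifractal spectrum of the Stern--Brocot intervals, that is, the Lyapunov spectrum of the Farey map, is strictly concave on its whole domain.
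\end{abstract}

\maketitle

\section{Introduction and statements of results}

This paper is concerned with three growth rates of an element $x=[a_1,a_2,\ldots]$ of the set $\I$ of irrationals in $[0,1]$. With $q_n$ the denominator of the $n$-th approximant of $x$, they are
\[
\ell_1(x):=\lim_{n\to\infty}\frac{2\log q_n}{\sum_{i=1}^na_i},\quad
\ell_2(x):=\lim_{n\to\infty}\frac{\sum_{i=1}^na_i}{n},\quad
\ell_3(x):=\lim_{n\to\infty}\frac{2\log q_n}{n}.
\]
Their Lebesgue-typical values are $0$, $\infty$ and $\chi:=\pi^2/(6\log2)$. Put $\LL_i(y):=\{x\in\I:\ell_i(x)=y\}$ and $\gamma:=(1+\sqrt5)/2$. Let $\mathcal T_n$ be the set of the $2^n$ Stern--Brocot intervals obtained from $[0,1)$ by $n$ rounds of subdivision at mediants, and let
\[
P(\theta):=\lim_{n\to\infty}\frac1n\log\sum_{T\in\mathcal T_n}|T|^\theta
\]
be the Stern--Brocot pressure. By the main theorem of Kesseb\"ohmer and Stratmann \cite[Theorem 1.1]{KS}, to each $\alpha\in(0,2\log\gamma)$ belongs a number $\alpha^\sharp$ such that
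\begin{equation}\label{KS}
\tau(\alpha):=\dim_H\LL_1(\alpha)=\frac1\alpha\inf_\theta\,(P(\theta)+\theta\alpha)
=\dim_H\big(\LL_2(\alpha^\sharp)\cap\LL_3(\alpha\alpha^\sharp)\big),
\end{equation}
and $\tau$ decreases continuously and strictly from $1$ to $0$. We strengthen this theorem in two ways. We describe
\[
D(a,b):=\dim_H\LL(a,b),\qquad\text{where }\LL(a,b):=\LL_2(a)\cap\LL_3(b),
\]
for all pairs $(a,b)$, and we show that $\tau$ is strictly concave.

Some notation is needed for the statements. Let $K(\omega)$ be the denominator of the finite continued fraction with digits $\omega=(k_1,\ldots,k_n)$, and put
\[
P^*(\theta,q):=\lim_{n\to\infty}\frac1n\log\sum_{\omega\in\N^n}K(\omega)^{-2\theta}e^{-q(k_1+\dots+k_n)} .
\]
This is finite exactly on $\Omega:=\{q>0\}\cup\{q=0,\ \theta>1/2\}$. Define
\[
H(a,b):=\inf_{(\theta,q)\in\Omega}\big(P^*(\theta,q)+\theta b+qa\big).
\]
The function $P_D:=P^*(\cdot,0)$ is the Diophantine pressure. By \cite[Theorem 1.3]{KS} (see also \cite{PW,FLWW}), we have for $b\ge2\log\gamma$ that
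\[
\tau_D(b):=\dim_H\LL_3(b)=\frac1b\inf_{\theta>1/2}(P_D(\theta)+\theta b),
\]
and $\tau_D(b)=0$ only for $b=2\log\gamma$. For $b>2\log\gamma$ the infimum is attained at the point $\theta(b)$ with $-P_D'(\theta(b))=b$. The function $\theta(b)$ decreases from $\infty$ to $1/2$, and $\theta(\chi)=1$. Let $a_c(b)\in[1,\infty]$ be the mean of $a_1$ under the invariant Gibbs measure of the Gauss map $\mathfrak g$ for the potential $-\theta(b)\log|\mathfrak g'|$.

Finally, let $\Lambda:[1,\infty)\to\R$ be affine between consecutive integers, with
\[
\Lambda(k):=2\log\frac{k+\sqrt{k^2+4}}2\quad(k\in\N).
\]
This function is increasing and concave, so that
\[
\Delta:=\{(a,b)\in\R^2:a\ge1,\ 2\log\gamma\le b\le\Lambda(a)\}
\]
is a convex polygon with infinitely many sides.

\begin{thm}\label{A}\
\begin{enumerate}
\item For $a,b\in\R$, the set $\LL(a,b)$ is non-empty if and only if $(a,b)\in\Delta$. In that case its Hausdorff and packing dimensions both equal
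\[
D(a,b)=H(a,b)/b .
\]
The function $D$ is continuous on $\Delta$ and vanishes exactly on $\partial\Delta$. Moreover, $D(\infty,b)=\tau_D(b)$ for all $b\in[2\log\gamma,\infty)$.
\item The function $a_c$ is finite and real-analytic on $(2\log\gamma,\chi)$, and infinite on $[\chi,\infty)$. If $a_c(b)\le a<\infty$, then $(a,b)$ is an interior point of $\Delta$ and $D(a,b)=\tau_D(b)$. The remaining interior points form an open set, on which $D$ is real-analytic and $\partial D/\partial a>0$.
\item For $\alpha\in(0,2\log\gamma)$ we have $D(a,\alpha a)\le\tau(\alpha)$, with equality if and only if $a=\alpha^\sharp$.
\end{enumerate}
\end{thm}

Since $\ell_3=\infty$ forces $\ell_2=\infty$ (see \eqref{Jensen}), the value $b=\infty$ gives no new level set. The next theorem shows that $D$ fails to be analytic at every point of the curve $a=a_c(b)$, and that the order of this phase transition is unbounded as $b\nearrow\chi$.

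\begin{thm}\label{B}
Let $b>2\log\gamma$ and $\theta:=\theta(b)$. There is $C=C(b)>0$ with the following property. If $b<\chi$, then as $\varepsilon\searrow0$,
\[
\tau_D(b)-D(a_c(b)-\varepsilon,b)\sim
\begin{cases}
C\varepsilon^2&\text{for }\theta>3/2,\\
C\varepsilon^2/\log(1/\varepsilon)&\text{for }\theta=3/2,\\
C\varepsilon^{(2\theta-1)/(2\theta-2)}&\text{for }1<\theta<3/2.
\end{cases}
\]
If $b\ge\chi$, then as $a\to\infty$, with $\gamma_E$ denoting Euler's constant,
\[
\tau_D(b)-D(a,b)\sim
\begin{cases}
6\pi^{-2}e^{-1-\gamma_E}\,2^{-a}&\text{for }\theta=1,\\
Ca^{-(2\theta-1)/(2-2\theta)}&\text{for }1/2<\theta<1.
\end{cases}
\]
\end{thm}

Our last theorem determines the shape of the function $\tau$ in \eqref{KS}.

\begin{thm}\label{C}
We have $2P(\theta)P''(\theta)<P'(\theta)^2$ for all $\theta<1$. Consequently, $\sqrt P$ is strictly concave on $(-\infty,1]$, and
\[
\tau''(\alpha)<0\quad\text{for all }\alpha\in(0,2\log\gamma).
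\]
\end{thm}

The plan of the paper is as follows. Section 2 identifies the polygon $\Delta$, and Section 3 studies $P^*$ and $H$. Theorems \ref{A} and \ref{B} are proved in Section 4. Theorem \ref{C} is proved in Section 5, by correlation inequalities for $0<\theta<1$ and by a continuity argument for $\theta\le0$.

\begin{rem}
Fan, Jordan, Liao and Rams \cite{FJLR}, and more generally Jaerisch and Takahasi \cite{JT}, express mixed Birkhoff spectra such as $D$ as limits of suprema over invariant measures. The identity $D=H/b$ can be viewed as a dual form of their formula. Their theorems do not describe the shape of the domain, the boundary values or the regularity of $D$, although examples of spectra with flat pieces appear in \cite{FJLR}. The spectrum of $\ell_2$ alone was studied by Iommi and Jordan \cite{IJ}.

The bound \eqref{Jensen} is, up to a constant, contained in the work of Dushistova and Moshchevitin \cite{DM} on Minkowski's question mark function, and our constructions in Section 2 are modelled on theirs. Their constants $1.388\ldots$ and $4.401\ldots$ are the values of $a$ at which the line $b=a\log2$ meets $\partial\Delta$. The expression in the case $\theta=1$ of Theorem \ref{B} was found by Cesaratto and Vall\'ee \cite{CV} for the set of numbers with bounded digit averages.
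\end{rem}

\begin{rem}
Concavity of $\tau$ does not follow from the general formalism, which only makes $\alpha\tau(\alpha)$ concave. Iommi and Kiwi \cite{IK} found non-concave Lyapunov spectra for maps with two branches, and Jenkinson, Pollicott and Vytnova \cite{JPV} found Lyapunov spectra with arbitrarily many inflections. The increasing part of a Lyapunov spectrum is known to be concave \cite{IJ}, but $\tau$ has no such part. The ferromagnetic structure used in Lemma \ref{GKS} was discovered by Knauf \cite{Kn}; see also \cite{CK}.
\end{rem}

\section{Continuants versus sums of partial quotients}

For finite words $u,v$ and $k\in\N$ we have the standard estimates
\begin{equation}\label{quasi}
1\le\frac{K(uv)}{K(u)K(v)}\le2,\qquad 1\le\frac{K(ukv)}{K(uv)}\le k+2 .
\end{equation}
The cylinder of a word $\omega$ has length between $K(\omega)^{-2}/2$ and $K(\omega)^{-2}$.

The symmetric matrix $M_k:=\left(\begin{smallmatrix}k&1\\1&0\end{smallmatrix}\right)$ has Euclidean operator norm $e^{\Lambda(k)/2}$. This norm is attained only in the eigendirection $(e^{\Lambda(k)/2},1)$, which depends injectively on $k$. Hence
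\[
\kappa(i,j):=\frac{\|M_iM_j\|}{\|M_i\|\,\|M_j\|}\le1,\quad\text{with equality only for }i=j.
\]

\begin{lem}\label{cont}
For $\omega=(k_1,\ldots,k_n)$ we have
\[
K(\omega)^2\le\prod_{i=1}^ne^{\Lambda(k_i)}\prod_{i=1}^{n-1}\kappa(k_i,k_{i+1}).
\]
\end{lem}

\begin{proof}
The number $K(\omega)$ is an entry of $M_{k_1}\cdots M_{k_n}$. Estimate the norm of this product twice, pairing the factors first as $(1,2),(3,4),\ldots$ and then as $(2,3),(4,5),\ldots$, and multiply the two estimates.
\end{proof}

Since $\Lambda$ is concave, it follows that
\begin{equation}\label{Jensen}
\frac{2\log q_n}n\le\Lambda\Big(\frac{a_1+\dots+a_n}n\Big).
\end{equation}

We use the familiar device of inserting sparse large digits. For $0<c<\infty$, let $\Phi_c:\I\to\I$ insert the digit $\lceil c(2j-1)\rceil$ after the $j^2$-th digit, for every $j\in\N$. For $c=\infty$ insert the digit $j^2$ instead, and let $\Phi_0$ be the identity.

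\begin{lem}\label{insert}
For finite $a,b$ we have $\Phi_c(\LL(a,b))\subset\LL(a+c,b)$.
\end{lem}

\begin{proof}
Let $c>0$. Among the first $n$ digits of $\Phi_c(x)$, there are $\sqrt n+O(1)$ inserted ones. Their sum divided by $n$ tends to $c$. By \eqref{quasi}, they change $\log q_n$ by $O(\sqrt n\log n)$.
\end{proof}

\begin{prop}\label{domain}
For $a,b\in\R$ we have $\LL(a,b)\neq\emptyset$ if and only if $(a,b)\in\Delta$.
\end{prop}

\begin{proof}
Necessity follows from \eqref{Jensen} and $q_n\ge\gamma^{n-1}$. Conversely, if $(a,b)\in\Delta$, then $b=\Lambda(a')$ for some $a'\in[1,a]$. Write $a'=k+\vartheta$ with $k\in\N$ and $0\le\vartheta<1$. For $j=1,2,\ldots$ in turn, write down $j-\lfloor\vartheta j\rfloor$ digits $k$ and then $\lfloor\vartheta j\rfloor$ digits $k+1$. A constant block of $m$ digits $i$ has $2\log K=m\Lambda(i)+O(1)$, and the first $n$ digits form $O(\sqrt n)$ such blocks. By \eqref{quasi}, the resulting number lies in $\LL(a',b)$. Now apply $\Phi_{a-a'}$.
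\end{proof}

\section{Analytic properties of $P^*$ and $H$}

\subsection{Analytic properties of $P^*$}

Put $N(x):=a_1(x)$ and $I(x):=-2\log x$. The $n$-th Birkhoff sum of $I$ under $\mathfrak g$ is $2\log q_n+O(1)$. For $(\theta,q)\in\Omega$, the operator
\[
\G_{\theta,q}f(x):=\sum_{k\ge1}e^{-qk}(k+x)^{-2\theta}f\Big(\frac1{k+x}\Big)
\]
acts on the bounded H\"older functions on $\I\cong\N^\N$. We use the following facts from \cite[Chapter 2]{MU}. The number $e^{P^*(\theta,q)}$ is a simple eigenvalue, and the rest of the spectrum lies in a smaller disc. There are an eigenfunction $\psi=\lim_n e^{-nP^*}\G_{\theta,q}^n1$ and an eigenprobability $\nu$. The measure $\mu_{\theta,q}:=\psi\nu$ is an ergodic $\mathfrak g$-invariant probability, and for the $n$-cylinder $C_n(x)$ containing $x$,
\begin{equation}\label{Gibbs}
\log\mu_{\theta,q}(C_n(x))=-nP^*(\theta,q)-2\theta\log q_n-q\sum_{i=1}^na_i+O(1).
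\end{equation}

As $|(\log\G_{\theta,q}^n1)'|\le2|\theta|$, the function $\psi$ extends to a positive Lipschitz function on $[0,1]$. Therefore, for some $c_\theta>0$ and as $k\to\infty$,
\begin{equation}\label{tail}
\mu_{\theta,0}(N=k)=e^{-P_D(\theta)}\int(k+x)^{-2\theta}\psi\Big(\frac1{k+x}\Big)d\nu(x)\sim c_\theta k^{-2\theta}.
\end{equation}
The $k$-th summand of $\G_{\theta,q}$ has norm $O(|k^{-2\theta}e^{-qk}|)$, locally uniformly in complex $\theta$. By perturbation theory \cite{Ka}, the eigendata are thus real-analytic on $\{q>0\}$, real-analytic in $\theta>1/2$ for $q=0$, and $C^2$ on $\{\theta>3/2,\ q\ge0\}$. For the same reason, \eqref{tail} shows that $\int N\,d\mu_{\theta,0}$ is finite and real-analytic for $\theta>1$. It is infinite for $\theta\le1$.

\begin{lem}\label{Hess}
On $\{q>0\}$ and on $\{\theta>3/2,\ q\ge0\}$ we have
\[
\partial_\theta P^*=-\int I\,d\mu_{\theta,q},\qquad\partial_qP^*=-\int N\,d\mu_{\theta,q},
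\]
and the Hessian of $P^*$ is positive definite. For $\theta>1/2$ we have $P_D'(\theta)=-\int I\,d\mu_{\theta,0}$ and $P_D''(\theta)>0$.
\end{lem}

\begin{proof}
The functions $p_k(x):=e^{-P^*-qk}(k+x)^{-2\theta}\psi(1/(k+x))/\psi(x)$ sum to $1$. They are the probabilities of the transitions $x\mapsto1/(k+x)$ of a Markov chain with stationary measure $\mu_{\theta,q}$. For $\partial=u\partial_\theta+v\partial_q\ne0$, differentiation of $\sum p_k=1$ gives
\begin{equation}\label{Fisher}
\sum p_k\,\partial\log p_k=0,\qquad\sum p_k(\partial\log p_k)^2=-\sum p_k\,\partial^2\log p_k .
\end{equation}
On integrating against $\mu_{\theta,q}$, the terms involving derivatives of $\log\psi$ cancel in the first sum and in the last. This yields the first derivatives, and also
\[
\partial^2P^*=\int\sum p_k(\partial\log p_k)^2\,d\mu_{\theta,q}.
\]
The right side is positive, since $\partial\log p_k=-vk-2u\log k+O(1)$ is unbounded in $k$. For $P_D$ take $v=0$.
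\end{proof}

In particular $\theta(b)$ is real-analytic, so that $a_c(b)=\int N\,d\mu_{\theta(b),0}$ is real-analytic for $b<\chi$ and infinite for $b\ge\chi$.

We also recall from \cite[Sections 4 and 5]{KS} that $P$ vanishes on $[1,\infty)$, and that on $(-\infty,1)$ it is positive and real-analytic, with
\begin{equation}\label{implicit}
P^*(\theta,P(\theta))=0 .
\end{equation}
Moreover, $\alpha=-P'(\theta)$ runs through $(0,2\log\gamma)$, and $\alpha^\sharp=\int N\,d\mu_{\theta,P(\theta)}$. Differentiating \eqref{implicit} twice and using Lemma \ref{Hess} gives $P''>0$ on $(-\infty,1)$.

\subsection{Analytic properties of $H$}

\begin{prop}\label{Hprop}
The function $H$ is continuous on $\Delta$ and zero on $\partial\Delta$. At each interior point of $\Delta$ it is positive, and its defining infimum is attained at a unique point of $\Omega$.
\end{prop}

\begin{proof}
Constant words show that $P^*(\theta,q)+\theta\Lambda(k)+qk\ge0$ for all $k\in\N$. Taking convex combinations and using $q\ge0$, we get $P^*(\theta,q)+\theta b+qa\ge0$ for all $(a,b)\in\Delta$. Applying this to all points of the largest disc in $\Delta$ with centre $(a,b)$ gives
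\begin{equation}\label{coercive}
P^*(\theta,q)+\theta b+qa\ge\operatorname{dist}((a,b),\partial\Delta)\sqrt{\theta^2+q^2}.
\end{equation}
By \eqref{quasi}, the $n$-th term in the definition of $P^*$ differs from the limit by at most $2|\theta|\log2/n$. So $P^*$ is lower semicontinuous on $\{q\ge0\}$, with value $\infty$ off $\Omega$. For interior $(a,b)$ the infimum is therefore attained, and it is positive because $(0,0)\notin\Omega$. The minimiser is unique by Lemma \ref{Hess}.

On the lower side of $\Delta$ we have $0\le H(a,b)\le b\tau_D(b)=0$. Now let $b=\Lambda(a)$ with $a\in[k,k+1]$, and write $\Lambda(y)=uy+v$ on $[k,k+1]$, where $u>0$. The numbers $\delta(j):=uj+v-\Lambda(j)$, $j\in\N$, vanish for $j\in\{k,k+1\}$, are positive otherwise, and grow linearly. Take $(\theta,q)=(-T,Tu)$ with $T>0$, so that $\theta b+qa=-Tv$. Lemma \ref{cont} gives
\[
P^*(-T,Tu)-Tv\le\log\,\sup_{i\in\N}\sum_{j\in\N}e^{-T(\delta(i)+\delta(j))/2}\kappa(i,j)^T .
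\]
Let $T\to\infty$. For $i\in\{k,k+1\}$ the sum tends to $1$, since $\kappa(k,k+1)=\kappa(k+1,k)<1$. For the other $i$ it tends uniformly to $0$. Hence $H(a,b)=0$.

As an infimum of affine functions, $H$ is concave and upper semicontinuous. Concavity gives continuity in the interior. Upper semicontinuity and $H\ge0$ give continuity on the boundary.
\end{proof}

Fix $b>2\log\gamma$ and put $G(q):=\inf_\theta(P^*(\theta,q)+\theta b)$ for $q\ge0$. This function is convex, it is finite by \eqref{coercive}, and
\begin{equation}\label{HG}
G(0)=b\tau_D(b),\qquad H(a,b)=\inf_{q\ge0}\,(G(q)+qa).
\end{equation}

\begin{lem}\label{expand}
Let $\theta_0:=\theta(b)$. For some $c>0$ we have, as $q\searrow0$,
\[
G(q)-G(0)+a_c(b)q\sim
\begin{cases}
cq^2&\text{for }\theta_0>3/2,\\
cq^2\log(1/q)&\text{for }\theta_0=3/2,\\
cq^{2\theta_0-1}&\text{for }1<\theta_0<3/2,
\end{cases}
\]
and
\[
G(0)-G(q)=
\begin{cases}
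q\,(\log(1/q)-\gamma_E+o(1))/\log2&\text{for }\theta_0=1,\\
(c+o(1))\,q^{2\theta_0-1}&\text{for }1/2<\theta_0<1.
\end{cases}
\]
In all cases, the right derivative of $G$ at $0$ is $-a_c(b)$.
\end{lem}

\begin{proof}
For $\theta_0>3/2$, expand $P^*$ to second order at $(\theta_0,0)$ and minimise over $\theta$. The constant $c$ is positive because the Hessian is positive definite.

In the other cases let $\mu:=\mu_{\theta_0,0}$. Put $\eta:=1$ if $\theta_0>1$, and $\eta:=\frac34(2\theta_0-1)$ otherwise. Since $1-e^{-qk}\le(qk)^\eta$, we have $\|\G_{\theta,q}-\G_{\theta,0}\|=O(q^\eta)$ for $\theta$ in a small complex disc around $\theta_0$. So for small $q$ the function $E(\theta,q):=P^*(\theta,q)-P_D(\theta)$ is holomorphic in $\theta$ and $O(q^\eta)$ on such a disc. Cauchy's estimate and first order perturbation theory give
\[
E(\theta,q)=-\int(1-e^{-qN})\,d\mu+O\big(q^{2\eta}+q^\eta|\theta-\theta_0|\big).
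\]
The function $P_D(\theta)+\theta b$ has a non-degenerate minimum at $\theta_0$. By convexity, the infimum defining $G(q)$ is thus attained within $O(q^\eta)$ of $\theta_0$, and
\[
G(0)-G(q)=\int(1-e^{-qN})\,d\mu+O(q^{2\eta}).
\]

In each case the error term is negligible, and it remains to evaluate the integral. By \eqref{tail} and comparison of sums with integrals, we have for $\theta_0<1$ and for $1<\theta_0<3/2$ respectively,
\begin{align*}
\int(1-e^{-qN})\,d\mu&\sim c_{\theta_0}q^{2\theta_0-1}\int_0^\infty(1-e^{-y})y^{-2\theta_0}dy,\\
\int(e^{-qN}-1+qN)\,d\mu&\sim c_{\theta_0}q^{2\theta_0-1}\int_0^\infty(e^{-y}-1+y)y^{-2\theta_0}dy .
\end{align*}
For $\theta_0=3/2$, the left side of the second line is asymptotic to $\frac12c_{\theta_0}q^2\log(1/q)$. For $\theta_0=1$ the measure $\mu$ is the Gauss measure, and so
\[
\int(1-e^{-qN})\,d\mu=\frac{e^q-1}{\log2}\sum_{k\ge1}e^{-qk}\log\Big(1+\frac1k\Big).
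\]
Now use $\sum_k e^{-qk}/k=\log(1/q)+O(q)$ and $\sum_k(1/k-\log(1+1/k))=\gamma_E$.
\end{proof}

\section{Multifractal formalism for pairs of growth rates}

\subsection{The lower bound}

\begin{lem}\label{lower}
Let $(\theta,q)\in\Omega$, $b:=\int I\,d\mu_{\theta,q}$ and $a_0:=\int N\,d\mu_{\theta,q}$. Suppose that $a=a_0$, or that $q=0$ and $a_0<a\le\infty$. Then $\LL(a,b)\ne\emptyset$ and, with $0\cdot\infty:=0$,
\[
D(a,b)\ge h/b,\qquad\text{where } h:=P^*(\theta,q)+\theta b+qa .
\]
\end{lem}

\begin{proof}
By the ergodic theorem and \eqref{Gibbs}, $\mu_{\theta,q}$-almost every $x$ lies in $\LL(a_0,b)$ and satisfies $-n^{-1}\log\mu_{\theta,q}(C_n(x))\to h$. Let $\widetilde\mu$ be $\mu_{\theta,q}$ if $a=a_0$, and its image under $\Phi:=\Phi_{a-a_0}$ otherwise. In the second case $\widetilde\mu(C_n(\Phi x))=\mu_{\theta,q}(C_{n'}(x))$ with $n'=n-O(\sqrt n)$. By Lemma \ref{insert}, in both cases $\widetilde\mu$-almost every $x$ lies in $\LL(a,b)$ and satisfies $-n^{-1}\log\widetilde\mu(C_n(x))\to h$.

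Given $\varepsilon>0$, there is therefore a set $X\subset\LL(a,b)$ with $\widetilde\mu(X)>0$ such that, for all large $n$, every $n$-cylinder meeting $X$ has length at least $e^{-n(b+\varepsilon)}$ and measure at most $e^{-n(h-\varepsilon)}$. An interval with length between $e^{-(n+1)(b+\varepsilon)}$ and $e^{-n(b+\varepsilon)}$ meets at most three of these cylinders. The mass distribution principle gives $\dim_HX\ge(h-\varepsilon)/(b+\varepsilon)$.
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{upper}
For $(a,b)\in\Delta$, the packing dimension of $\LL(a,b)$ is at most $H(a,b)/b$.
\end{lem}

\begin{proof}
Fix $(\theta,q)\in\Omega$ and a small $\varepsilon>0$. The set $\LL(a,b)$ is covered by the sets $X_m$, $m\in\N$, of those $x$ for which $\sum_{i\le n}a_i\le n(a+\varepsilon)$ and $|2\log q_n-nb|\le n\varepsilon$ for all $n\ge m$. By the definition of $P^*$, the number of $n$-cylinders meeting $X_m$ is at most
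\[
\exp\big(n\,(P^*(\theta,q)+\theta b+qa+(|\theta|+q)\varepsilon+o(1))\big).
\]
Each has length at most $e^{-n(b-\varepsilon)}$. This bounds the upper box dimension of $X_m$, independently of $m$. Let $\varepsilon\to0$ and take the infimum over $\Omega$.
\end{proof}

\subsection{Discussion of the critical curve}

\begin{proof}[Proof of Theorem \ref{A}]
Let $b>2\log\gamma$ and $a_c(b)\le a\le\infty$. Lemma \ref{lower} at $(\theta(b),0)$, together with $\LL(a,b)\subset\LL_3(b)$, gives $D(a,b)=\tau_D(b)>0$. If $a$ is finite, then $(a,b)\in\Delta$ by Proposition \ref{domain}, and $H(a,b)=b\tau_D(b)$ by \eqref{HG} and Lemma \ref{expand}. So $(a,b)$ is an interior point, by Proposition \ref{Hprop}. The set $\LL(\infty,2\log\gamma)$ is non-empty by Lemma \ref{insert}, and has dimension $\tau_D(2\log\gamma)=0$.

Let $\mathcal U$ be the set of interior points of $\Delta$ with $a<a_c(b)$. By \eqref{HG} and Lemma \ref{expand}, these are exactly the interior points whose minimiser $(\theta,q)$ has $q>0$. By Lemma \ref{Hess}, the map
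\[
\Psi:(\theta,q)\mapsto\Big(\int N\,d\mu_{\theta,q},\int I\,d\mu_{\theta,q}\Big)
\]
is a real-analytic diffeomorphism from $\{q>0\}$ onto an open set, and this set lies in $\Delta$ by Lemma \ref{lower}. A point $(\theta,q)$ with $q>0$ is the minimiser for $(a,b)$ if and only if $\Psi(\theta,q)=(a,b)$. Thus the image of $\Psi$ is $\mathcal U$. It follows that on $\mathcal U$ the function $H$ is real-analytic with $\partial_aH=q>0$, and that $D\ge H/b$ by Lemma \ref{lower}.

On $\partial\Delta$ the inequality $D\ge H/b=0$ is trivial. Parts (1) and (2) now follow from Lemma \ref{upper}, Propositions \ref{domain} and \ref{Hprop}, and the properties of $a_c$ noted after Lemma \ref{Hess}.

For (3), let $\alpha=-P'(\theta)$ and $(a,\alpha a)\in\Delta$. Evaluating at $(\theta,P(\theta))$ and using \eqref{implicit} gives
\[
H(a,\alpha a)\le a(\theta\alpha+P(\theta))=a\alpha\tau(\alpha).
\]
Equality holds if and only if $(\theta,P(\theta))$ is a minimiser, that is, if and only if $(a,\alpha a)=\Psi(\theta,P(\theta))=(\alpha^\sharp,\alpha\alpha^\sharp)$.
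\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} and \eqref{HG},
\[
b\,(\tau_D(b)-D(a,b))=\sup_{q\ge0}\,(G(0)-G(q)-qa).
\]
Fix a small $q_0>0$. By Lemma \ref{expand}, the concave function under the supremum is negative at $q_0$ once $a$ is close enough to $a_c(b)\in[1,\infty]$. The supremum can then be taken over $[0,q_0]$. Hence we may replace $G$ by upper and lower bounds of the form given in Lemma \ref{expand}, with constants arbitrarily close to the true ones. It remains to note that, with $c'=c'(c,r)>0$ continuous in $c$,
\begin{align*}
\sup_q\,(\varepsilon q-cq^r)&=c'\varepsilon^{r/(r-1)}&&(r>1),\\
\sup_{q\le q_0}(\varepsilon q-cq^2\log(1/q))&\sim\varepsilon^2/(4c\log(1/\varepsilon)),\\
\sup_q\,(cq^r-aq)&=c'a^{-r/(1-r)}&&(0<r<1),\\
\sup_q\Big(\frac{q(\log(1/q)-\gamma_E)}{\log2}-aq\Big)&=\frac{e^{-1-\gamma_E}\,2^{-a}}{\log 2},
\end{align*}
and that $\chi\log2=\pi^2/6$.
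\end{proof}

\section{Concavity of the Stern--Brocot spectrum}

For $\alpha=-P'(\theta)$ we have $\tau(\alpha)=\theta+P(\theta)/\alpha$, and therefore
\[
\tau'(\alpha)=-\frac{P(\theta)}{\alpha^2},\qquad
\tau''(\alpha)=\frac{2P(\theta)P''(\theta)-P'(\theta)^2}{\alpha^3P''(\theta)} .
\]
Put $s:=-2\theta$, $\beta(s):=P(-s/2)$ and $\lambda:=e^\beta$. Then $\beta$ is convex, $\beta(-2)=0$, and $0<\beta'<\log\gamma$ on $(-2,\infty)$. To prove Theorem \ref{C}, we have to show that
\begin{equation}\label{goal}
\beta''(s)<\Theta(s):=\frac{\beta'(s)^2}{2\beta(s)}\qquad\text{for all }s>-2 .
\end{equation}

\subsection{The Stern--Brocot chain}

For $\sigma=\pm1$ and $t\in[-1,1]$, let
\[
f_\sigma(t):=\frac{t+\sigma}{3-\sigma t},\qquad
L_s\psi(t):=\sum_{\sigma=\pm1}\Big(\frac{3-\sigma t}2\Big)^s\psi(f_\sigma(t)).
\]
In the coordinate $y=(1+t)/2$, the maps $f_\mp$ are $y/(1+y)$ and $1/(2-y)$, which generate the Stern--Brocot intervals. We have $L_s^n1=\sum(f')^{-s/2}$, where $f$ runs through the $n$-fold compositions of $f_\pm$. Each $(f')^{-1/2}$ is affine, and its values at $\pm1$ are the denominators of the endpoints of the corresponding $T\in\mathcal T_n$. These denominators have product $1/|T|$ and ratio at most $n+1$. Hence $\|L_s^n1\|_\infty^{1/n}\to\lambda(s)$ for all $s\in\R$.

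\begin{lem}\label{gap}
For $s>-2$ there is a positive even function $\varphi=\varphi_s\in C^1[-1,1]$ with $\varphi(0)=1$ and $L_s\varphi=\lambda\varphi$. The map $s\mapsto\varphi_s\in C^1$ is real-analytic, and $\lambda^{-n}L_s^n1$ converges in $C^1$ to a positive multiple of $\varphi$.
\end{lem}

\begin{proof}
We have
\[
\|(L_s^n\psi)'\|_\infty\le\|L_{s-2}^n1\|_\infty\|\psi'\|_\infty+|s|n\|L_s^n1\|_\infty\|\psi\|_\infty,
\]
and $\lambda(s-2)<\lambda(s)$. By Hennion's theorem \cite{He}, $L_s$ is quasi-compact on $C^1$, with spectral radius $\lambda$. Being positive, it has an eigenfunction $\varphi\ge0$ for $\lambda$. The zero set of $\varphi$ is invariant under $f_\pm$, and every orbit of the semigroup generated by $f_\pm$ is dense. So $\varphi>0$.

Let $\psi$ be an eigenfunction of the Markov operator $\psi\mapsto L_s(\varphi\psi)/(\lambda\varphi)$ for an eigenvalue $z$ with $|z|=1$, and let $|\psi|$ be maximal at $t$. Then $\psi(f(t))=z^n\psi(t)$ for every $n$-fold composition $f$. Since $f_+^n(t)\to1$ we get $z=1$, and by density $\psi$ is constant. A Markov operator has no Jordan block at $1$. Thus $\lambda$ is a simple dominant eigenvalue, which gives the convergence and, by \cite{Ka}, the analyticity. Finally, $\varphi$ is even because $L_s$ commutes with $t\mapsto-t$.
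\end{proof}

Direct substitution shows that $\varphi_0=\varphi_1=1$ and $\varphi_3=1+t^2/3$, with
\begin{equation}\label{values}
\lambda(0)=2,\qquad\lambda(1)=3,\qquad\lambda(3)=7 .
\end{equation}
Consider the Markov chain which moves from $t$ to $f_\sigma(t)$ with probability
\[
p_\sigma(t):=\Big(\frac{3-\sigma t}2\Big)^s\frac{\varphi(f_\sigma(t))}{\lambda\varphi(t)} .
\]
By symmetry, its modulus is a Markov chain on $[0,1]$. Let $m$ be a stationary probability of the latter. Applying \eqref{Fisher} with $\partial=\partial_s$ and integrating gives
\begin{equation}\label{derivs}
\beta'=\int\sum_\sigma p_\sigma\log\frac{3-\sigma t}2\,dm,\qquad
\beta''=\int\sum_\sigma p_\sigma(\partial_s\log p_\sigma)^2\,dm .
\end{equation}
For $t\in[0,1]$ we have $|f_\pm(t)|=(3\pm4t+t^2)/(9-t^2)$. With $B:=p_--p_+$, stationarity therefore gives
\begin{align}
\int t\,dm&=\int\frac{3+t^2-4tB}{9-t^2}\,dm,\label{m1}\\
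\int t^2dm&=\int\frac{9+22t^2+t^4-8t(3+t^2)B}{(9-t^2)^2}\,dm.\label{m2}
\end{align}
For $s=0$ we have $B=0$. Hence $\int t^2dm\ge1/9$, and
\begin{equation}\label{slope}
\beta'(0)=\log\frac32+\frac12\int\log\Big(1-\frac{t^2}9\Big)dm\le\log\frac32-\frac1{162}<\frac25 .
\end{equation}

\subsection{The range $-2<s<0$}

\begin{lem}\label{GKS}
Let $0\le t\le t'\le1$ and $k\in\N$. For $s\in(-2,0]$, the ratio $\varphi_s(t')/\varphi_s(t)$ is at least $1$ and is non-increasing in $s$. The probability that the chain started at $t$ chooses $\sigma=+1$ in each of its first $k$ steps is also non-increasing in $s\in(-2,0]$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the cone of functions on $\{\pm1\}^n$ of the form $\sum_AJ_A\prod_{j\in A}\sigma_j$ with all $J_A\ge0$. It is closed under products and limits. The Griffiths--Kelly--Sherman inequalities \cite{KSh} state that if $\langle\cdot\rangle$ is the average with weights proportional to $e^F$, where $F\in\mathcal C$, then
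\[
\langle F_1\rangle\ge0\quad\text{and}\quad\langle F_1F_2\rangle\ge\langle F_1\rangle\langle F_2\rangle\qquad\text{for all }F_1,F_2\in\mathcal C.
\]
Put $t_0:=t$, $t_j:=f_{\sigma_j}(t_{j-1})$ and $E:=-\sum_{j=1}^n\log(1-\sigma_jt_{j-1}/3)$. Then
\[
L_s^n1(t)=(3/2)^{sn}\sum_{\sigma\in\{\pm1\}^n}e^{|s|E}.
\]
Expand in powers of $\sigma_jt_{j-1}/3$, and use $\partial_tt_j=4(3-\sigma_jt_{j-1})^{-2}\partial_tt_{j-1}$. By induction, $t_j$ and $\partial_tt_j$ lie in $\mathcal C$, and hence so do $E$ and $\partial_tE$.

Take $F=|s|E$. For $F_1\in\mathcal C$, the average $\langle F_1\rangle$ is non-negative. It is non-decreasing in $|s|$, since its derivative is $\langle F_1E\rangle-\langle F_1\rangle\langle E\rangle$. Apply this to $\partial_t\log L_s^n1=|s|\langle\partial_tE\rangle$ and to $\langle\prod_{j\le k}(1+\sigma_j)/2\rangle$, and let $n\to\infty$ using Lemma \ref{gap}.
\end{proof}

We also need an elementary inequality. Put
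\[
d_k:=1-\frac5{2(k+2)}>0,\qquad Z_n:=\sum_{k=1}^{n-1}d_k .
\]

\begin{lem}\label{Hardy}
If $\omega_k>0$ and $\omega_{k+1}/\omega_k\le(k+\frac43)/(k+3)$ for all $k\in\N$, then
\[
d_{n-1}\sum_{k<n}k\omega_k\ge2Z_n^2\,\omega_n\qquad\text{for all }n\ge2 .
\]
\end{lem}

\begin{proof}
Define $V_1:=0$ and $(n+\frac43)V_{n+1}:=(n+2)V_n+n$. By induction we have $\sum_{k<n}k\omega_k\ge(n+2)V_n\omega_n$. So it is enough to show that
\begin{equation}\label{VZ}
(n+2)d_{n-1}V_n\ge2Z_n^2 .
\end{equation}
The increments $v_n:=V_{n+1}-V_n$ satisfy $v_1=3/7$ and $(n+\frac73)(3-v_{n+1})=(n+2)(3-v_n)$. They are therefore increasing, and Bernoulli's inequality gives
\[
1-\frac{v_n}3=\prod_{j=2}^{n+1}\Big(1+\frac1{3j}\Big)^{-1}\le r:=\Big(\frac2{n+2}\Big)^{1/3}.
\]
Since $d_n=1-\frac54r^3$, it follows that
\[
v_n-2d_n^2\ge(1+r)(1-2r)^2+r^3\Big(1-\frac{25}8r^3\Big),
\]
which is positive for $n\ge5$. Also $v_1>2d_1^2=1/18$, and for $2\le n\le4$ we have $v_n\ge v_2=24/35>49/72=2d_4^2\ge2d_n^2$. By the Cauchy--Schwarz inequality,
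\[
V_n\ge2\sum_{k<n}d_k^2\ge\frac{2Z_n^2}{n-1}.
\]
For $n\ge4$ we have $(n+2)d_{n-1}\ge n-1$, and \eqref{VZ} follows. For $n=2$ and $n=3$, \eqref{VZ} reads $2/7\ge1/18$ and $117/56\ge169/288$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $-2<s<0$]
Fix $s$, and choose $t\in[0,1/3]$ at which $\partial_s^2\log\varphi$ attains its maximum over $[0,1/3]$. Write $t=\xi/(2+\xi)$ with $\xi\in[0,1]$, and put $y_k:=1/(2k+2\xi+1)\in(0,1/3]$. Then $f_-f_+^{k-1}(t)=-y_k$. The probability that the chain started at $t$ first chooses $\sigma=-1$ at step $k$ is
\[
\pi_k=\lambda^{-k}\big((2+\xi)y_k\big)^{-s}\,\frac{\varphi(y_k)}{\varphi(t)},\qquad\text{and}\quad\sum_{k\ge1}\pi_k=1 .
\]
Let $Y_k:=-\partial_s\log\pi_k$, with $t$ held fixed. By \eqref{Fisher} and the choice of $t$,
\begin{equation}\label{s1}
\sum\pi_kY_k=0,\qquad\beta''\sum k\pi_k\le\sum\pi_kY_k^2 .
\end{equation}

We have $\log(y_k/y_{k+1})\ge\log\frac{2k+5}{2k+3}\ge\frac1{k+2}$, and $\beta'<2/5$ by \eqref{slope}. The first part of Lemma \ref{GKS} therefore gives
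\[
Y_{k+1}-Y_k\le\beta'-\frac1{k+2}\le\beta'd_k .
\]
So $\beta'Z_k-Y_k$ is non-decreasing in $k$. The second part of Lemma \ref{GKS} gives $\sum_{j>k}\pi_jY_j=-\partial_s\sum_{j>k}\pi_j\ge0$. Summation by parts now shows that $\sum\pi_kY_k(\beta'Z_k-Y_k)\ge0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{s2}
\sum\pi_kY_k^2\le\beta'^2\sum\pi_kZ_k^2 .
\end{equation}

Next put $\omega_k:=\pi_ke^{\beta Z_k}$. Convexity and \eqref{slope} give $\beta\ge\log2+2s/5$, so that $5\beta/2-s>5/3$. Using $\varphi(y_{k+1})\le\varphi(y_k)$, we obtain
\[
\frac{\omega_{k+1}}{\omega_k}\le\exp\Big(\frac{s-5\beta/2}{k+2}\Big)\le\exp\Big(-\frac{5/3}{k+2}\Big)\le\frac{k+4/3}{k+3}.
\]
The last step uses $\log(v/u)\le(v-u)/\sqrt{uv}$ for $v\ge u>0$, and $(k+3)(k+\frac43)\ge(k+2)^2$. Furthermore,
\[
e^{-\beta Z_k}=\sum_{n>k}\big(e^{-\beta Z_{n-1}}-e^{-\beta Z_n}\big)>\beta\sum_{n>k}d_{n-1}e^{-\beta Z_n}.
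\]
Multiplying by $k\omega_k$, summing over $k$ and applying Lemma \ref{Hardy} gives
\begin{equation}\label{s3}
\sum k\pi_k>\beta\sum_{n\ge2}e^{-\beta Z_n}d_{n-1}\sum_{k<n}k\omega_k\ge2\beta\sum\pi_nZ_n^2 .
\end{equation}
Together, \eqref{s1}, \eqref{s2} and \eqref{s3} yield \eqref{goal}.
\end{proof}

\subsection{The range $s\ge0$}

Here Lemma \ref{GKS} is no longer available. In its place we establish a weaker monotonicity by continuity in $s$. For $t\in[0,1]$ put
\[
x:=\frac{1-t}{1+t},\qquad x_0:=\frac x{1+x}=\frac{1-t}2,\qquad x_1:=\frac1{1+x}=\frac{1+t}2,
\]
and $h(x):=(1+x)^s\varphi(t)$. The eigenvalue equation becomes
\begin{equation}\label{Farey}
\lambda h(x)=(1+x)^s\big(h(x_0)+h(x_1)\big).
\end{equation}
By Lemma \ref{gap}, $h$ is a limit of sums of functions $(u+vx)^s$ with $u,v>0$. So $h$ is non-decreasing, and for $s\ge1$ the function $h^{1/s}$ is convex by Minkowski's inequality. Define
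\[
g:=\frac{h'}h\ge0,\quad w:=\partial_sg,\quad R(t):=\int_{x_0}^{x_1}g,\quad\rho(t):=\partial_sR(t)=\int_{x_0}^{x_1}w .
\]
Then $2R'(t)=g(x_0)+g(x_1)$. The probability $p:=p_-(t)=1/(1+e^{-R})$ is at least $1/2$ and is non-decreasing in $t$. Write $\pb:=1-p$. We have $B=\tanh(R/2)$ and $\partial_sp=p\pb\rho$, and \eqref{derivs} becomes
\begin{equation}\label{var}
\beta''=\int p\pb\rho^2\,dm .
\end{equation}
We will also use that
\begin{equation}\label{Rpp}
Rp\pb\le\max_{y\ge0}\frac y{2+2\cosh y}=0.2238\ldots<\frac9{40}.
\end{equation}
Differentiating the logarithm of \eqref{Farey} in $x$, and then in $s$, gives
\begin{align}
(1+x)^2g(x)&=s(1+x)+\pb g(x_0)-pg(x_1),\label{eqg}\\
(1+x)^2w(x)&=1+x+\pb w(x_0)-pw(x_1)-2p\pb\rho R'.\label{eqw}
\end{align}

\begin{lem}\label{Rlem}
For $s\ge1$ we have $g(x)\le s/(1+x)$, $R\ge2st/5$ and $2tR'\le\frac83R$. For $s\ge2$ we have $B\ge t/3$, that is, $\pb\le(1+x_0)/3$.
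\end{lem}

\begin{proof}
For $s\ge1$ the functions $L_s^n1$ are convex. So $\varphi$ is convex and even, and hence non-decreasing on $[0,1]$. This means that $g(x)\le s/(1+x)$. Inserting this bound for $g(x_1)$ in \eqref{eqg} gives $g(x)\ge s/(2+x)$. Therefore $r:=R/s$ satisfies
\[
r_-:=\log\frac{5+t}{5-t}\le r\le\log\frac{3+t}{3-t}=:r_+,
\]
where $r_-\ge2t/5$ and $r_+\ge2t/3$. For $s\ge2$ we get $B\ge\tanh r_-=10t/(25+t^2)\ge t/3$.

Convexity of $h^{1/s}$ gives $1+tg(x_0)/s\le e^r$. Hence
\[
\frac{2tR'}s\le e^r-1+\frac{2t}{3+t}.
\]
The right side is convex in $r$. At $r_-$ it equals $16t/((5-t)(3+t))\le16t/15\le\frac83r_-$, and at $r_+$ it equals $12t/(9-t^2)\le3t/2\le\frac83r_+$. So it is at most $\frac83r$.
\end{proof}

\begin{lem}\label{comp}
Let $y\ge0$ be continuous on $[0,1]$, with $(1+x)^2y(x)\le1+x+\pb y(x_0)$. Then
\[
y(x)\le U_1(x):=\frac12\Big(\frac1{1+x}+\frac3{1+3x}\Big).
\]
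If $s\ge2$, then also $y(x)\le U_2(x):=\frac1{1+x}+\frac1{2(1+x)^2}$.
\end{lem}

\begin{proof}
The function $z(x):=(1+x)y(x)$ satisfies $z(x)\le1+\pb z(x_0)/((1+x)(1+x_0))$. Since $\pb\le1/2$, we get $\max z\le2$, and then $y(x)\le2/(1+2x)$. Inserting this bound for $y(x_0)$ in the hypothesis gives $y\le U_1$. For $s\ge2$, Lemma \ref{Rlem} gives $z(x)\le1+z(x_0)/(3(1+x))$. So $\max z\le3/2$, and then $y\le U_2$.
\end{proof}

Put $c_1:=\int_0^1U_1=\frac32\log2$ and $c_2:=\int_0^1U_2=\log2+\frac14$. Then $c_1^2<1.09$ and $c_2^2<0.89$.

\begin{prop}\label{wpos}
For all $s\ge0$ we have $w>0$ on $[0,1]$ and $0\le\rho(t)\le c_1t$. For $s\ge2$ we have $\rho(t)\le c_2t$.
\end{prop}

\begin{proof}
For $s=0$, Lemma \ref{GKS} shows that $\partial_s\log\varphi$ is non-increasing in $t$, and so $w(x)\ge1/(1+x)>0$. Since $w$ is continuous in $(s,x)$, it suffices to fix $s\ge0$, to assume that $w\ge0$ on $[0,1]$, and to deduce all the assertions for this $s$.

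Under this assumption $\rho\ge0$, and by \eqref{eqw} Lemma \ref{comp} applies to $w$. The functions $U_i$ are convex, and $[x_0,x_1]$ has centre $1/2$ and length $t$. So the mean of $U_i$ over this interval is at most $c_i$, which gives the bounds on $\rho$. Also, $(1+t)w(x_1)\le2x_1U_1(x_1)\le5/4$.

At $t=1$ we have $\pb=1/\lambda$, and differentiating in $s$ gives $p(1)\rho(1)=\beta'$. As $p$ and $\rho$ are non-decreasing in $t$, we get $p\rho\le\beta'$ on $[0,1]$. Since $(1+t)(1+x)=2$, equation \eqref{eqw} implies
\[
(1+t)(1+x)^2w(x)\ge W:=2-\tfrac54p-2(1+t)p\pb\rho R' .
\]
It remains to show that $W>0$.

\emph{The case $s\le2$.} We claim that $2R'\le3$. For $s=0$ we have $R=0$. For $0<s\le1$, Lemma \ref{comp} applies to $g/s$ by \eqref{eqg}, and convexity of $U_1$ gives $2R'\le U_1(0)+U_1(1)<3$. For $1\le s\le2$ the claim follows from $g(x)\le s/(1+x)$. By convexity and \eqref{values} we have $\lambda(2)\ge9/2$, and so $\beta'\le\beta(3)-\beta(2)\le\log(14/9)<0.45$. As $\pb\le1/2$,
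\[
W\ge2-1.25\,p-2.7\,\pb\ge0.025 .
\]

\emph{The case $s\ge2$.} We have $(1+t)p\rho\le(c_2p+\beta')t$ and $2tR'\le\frac83R$. Also $\frac83\beta'<\frac83\log\gamma<c:=1.284$. Using \eqref{Rpp} and $\pb\le e^{-R}$, we find
\begin{align*}
W&\ge\tfrac34-\tfrac83c_2Rp\pb-\pb\,(cR-\tfrac54)\\
&\ge\tfrac34-\tfrac35c_2-c\,e^{-1-5/(4c)}>0.75-0.566-0.18>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $s\ge0$]
We first bound $\Theta$ from below, using only convexity, $\beta(-2)=0$ and \eqref{values}. This gives the following table.
\[
\begin{array}{c|c|c|c}
s&\beta'\ge&\beta\le&\Theta>\\\hline
{[0,1]}&\frac12\log2&\log3&0.05\\[2pt]
{[1,2]}&\log\frac32&\frac12\log21&0.05\\[2pt]
{[2,3]}&\log\frac32&\log7&0.04
\end{array}
\]
For $s\ge3$ we have $\beta'\ge c_0:=\frac12\log\frac73$ and $\beta\le\log7+(s-3)\beta'$. Hence
\[
\Theta(s)\ge\Theta_0(s):=\frac{c_0^2}{2(\log7+(s-3)c_0)} .
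\]
Here $\Theta_0$ is decreasing and $\Theta_0(5)>0.032$, while $s\Theta_0(s)$ is increasing because $\log7>3c_0$. In summary,
\begin{equation}\label{Theta}
\Theta>0.05\text{ on }[0,2],\quad\Theta>0.032\text{ on }[2,5],\quad\Theta>0.16/s\text{ on }[5,\infty).
\end{equation}
We now estimate \eqref{var} by means of Proposition \ref{wpos}.

\emph{The case $0\le s\le2$.} Since $B\ge0$, the integrand on the right of \eqref{m2} is at most $(9+22t^2+t^4)/(9-t^2)^2$. This is convex in $t^2$, and hence at most $\frac19+\frac7{18}t^2$. So $\int t^2dm\le2/11$, and
\[
\beta''\le\frac{c_1^2}4\int t^2dm\le\frac{c_1^2}{22}<0.05 .
\]

\emph{The case $2\le s\le5$.} Since $B\ge t/3$, the same integrand is at most $(1+\frac53t^2)/(9-t^2)\le\frac19+\frac29t^2$. So $\int t^2dm\le1/7$, and $\beta''\le c_2^2/28<0.032$.

\emph{The case $s\ge5$.} Here $R\ge2t$, and so $B\ge\tanh t\ge3t/4$. For $M:=\int t\,dm$, equation \eqref{m1} gives
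\[
M\le\int\frac{3-2t^2}{9-t^2}\,dm\le\frac13-\frac5{27}M^2,
\]
whence $M<0.316$. By \eqref{Rpp} and $R\ge2st/5$,
\[
\beta''\le\frac9{40}\,c_2^2\int\frac{5t}{2s}\,dm=\frac{9c_2^2M}{16s}<\frac{0.16}s .
\]

In each case \eqref{Theta} gives $\beta''<\Theta$. This proves \eqref{goal}, and with it Theorem \ref{C}.
\end{proof}

\begin{thebibliography}{FLWW}

\bibitem[CV]{CV} E. Cesaratto and B. Vall\'ee, \emph{Hausdorff dimension of real numbers with bounded digit averages}, Acta Arith. 125 (2006), 115--162.

\bibitem[CK]{CK} P. Contucci and A. Knauf, \emph{The phase transition of the number-theoretical spin chain}, Forum Math. 9 (1997), 547--567.

\bibitem[DM]{DM} A. A. Dushistova and N. G. Moshchevitin, \emph{On the derivative of the Minkowski question mark function $?(x)$}, arXiv:0706.2219.

\bibitem[FJLR]{FJLR} A.-H. Fan, T. Jordan, L. Liao and M. Rams, \emph{Multifractal analysis for expanding interval maps with infinitely many branches}, Trans. Amer. Math. Soc. 367 (2015), 1847--1870.

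\bibitem[FLWW]{FLWW} A.-H. Fan, L. Liao, B.-W. Wang and J. Wu, \emph{On Khintchine exponents and Lyapunov exponents of continued fractions}, Ergodic Theory Dynam. Systems 29 (2009), 73--109.

\bibitem[He]{He} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993), 627--634.

\bibitem[IJ]{IJ} G. Iommi and T. Jordan, \emph{Multifractal analysis of Birkhoff averages for countable Markov maps}, Ergodic Theory Dynam. Systems 35 (2015), 2559--2586.

\bibitem[IK]{IK} G. Iommi and J. Kiwi, \emph{The Lyapunov spectrum is not always concave}, J. Stat. Phys. 135 (2009), 535--546.

\bibitem[JT]{JT} J. Jaerisch and H. Takahasi, \emph{Mixed multifractal spectra of Birkhoff averages for non-uniformly expanding one-dimensional Markov maps with countably many branches}, Adv. Math. 385 (2021), 107778.

\bibitem[JPV]{JPV} O. Jenkinson, M. Pollicott and P. Vytnova, \emph{How many inflections are there in the Lyapunov spectrum?}, Comm. Math. Phys. 386 (2021), 1383--1411.

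\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem[KSh]{KSh} D. G. Kelly and S. Sherman, \emph{General Griffiths' inequalities on correlations in Ising ferromagnets}, J. Math. Phys. 9 (1968), 466--484.

\bibitem[KS]{KS} M. Kesseb\"ohmer and B. O. Stratmann, \emph{A multifractal analysis for Stern--Brocot intervals, continued fractions and Diophantine growth rates}, J. Reine Angew. Math. 605 (2007), 133--163.

\bibitem[Kn]{Kn} A. Knauf, \emph{On a ferromagnetic spin chain}, Comm. Math. Phys. 153 (1993), 77--115.

\bibitem[MU]{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph directed Markov systems}, Cambridge University Press, 2003.

\bibitem[PW]{PW} M. Pollicott and H. Weiss, \emph{Multifractal analysis of Lyapunov exponent for continued fraction and Manneville--Pomeau transformations and applications to Diophantine approximation}, Comm. Math. Phys. 207 (1999), 145--171.

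\end{thebibliography}

\end{document}
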